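# The Exact BPS Spectrum of the Matrix Description of the (1,0) $E_8$ Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(N)$ quantum mechanics which was proposed as a light-cone description of one fivebrane near an $E_8$ wall. Up to a factor which counts neutral states, we determine its index for every $N$ by an explicit recursion. On the Coulomb branch the result equals the sum of the elliptic genera of arbitrarily many E-strings, as conjectured by Kim, Kim, Lee, Park and Vafa. On the Higgs branch it becomes a product, which shows one tensor multiplet being replaced by 29 hypermultiplets at all values of the momentum.

## 1. Introduction

An M theory fivebrane at an $E_8$ wall supports a six dimensional $(1,0)$ fixed point, at which a tensor multiplet can be traded for 29 hypermultiplets [1]. Aharony, Berkooz, Kachru and Silverstein [2] proposed a light-cone description of this theory by the quantum mechanics of $N$ D0-branes (see also [3]). They argued that it contains the tensor multiplet of the Coulomb branch. On the Higgs branch they found the expected states for $N=1$ and suggested their form for $N=2$. They left open the role of the small instanton singularities.

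The index of this model was later computed at low $N$ in [4]. Kim, Kim, Lee, Park and Vafa [5] found a formula for the elliptic genus of $n$ E-strings, and proposed that the two computations give the same spectrum. They tested this with up to four strings and five D0-branes. Brane webs [6,7] and blowup equations [8] have since given further descriptions. To our knowledge, the agreement has only been checked to finite order.

In this paper we establish it for all $N$ and $n$, and we follow the chirality-changing transition for all $N$. Our results concern the index of a single fivebrane. We do not construct wave functions or treat several fivebranes.

In section 2 we solve the quantum mechanics. In section 3 we state the resulting spectrum on the two branches, and section 4 contains its derivation.

Several of our methods are borrowed. Pole recursions are due to Zamolodchikov, and were applied to instantons in [9,10]. The free fields and residue arguments of section 4 are adapted from the theory of $qq$-characters [11]. The picture of the E-string as an amplitude between two crosscaps is that of the brane web in [7].

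## 2. The Quantum Mechanics for All $N$

We first define the index and state its value. We then compute its poles in the $Sp(1)$ fugacity, and show that they determine it.

### 2.1. The Index

The fugacities $q_1,q_2$ rotate the fivebrane, $m$ belongs to the flavor $SU(2)\subset SO(4)_\perp$, $a$ to $Sp(1)$, and $\mu_1,\dots,\mu_8$ to $SO(16)$. They are generic unless stated otherwise. Define

$$t=\sqrt{q_1q_2},\qquad h=a+a^{-1},\qquad h_{r,s}=q_1^{r/2}q_2^{s/2}+q_1^{-r/2}q_2^{-s/2},$$
$$b=h_{1,1},\qquad d=h_{1,-1},\qquad \eta=b-d=(1-q_1)(1-q_2)/t .$$

For a character $X$, let $X_k$ be $X$ with all fugacities and gauge eigenvalues raised to the power $k$. We write ${\rm PE}[X]=\exp\sum_{k\ge1}X_k/k$.

Let $V$ be the vector of $O(N)$. In $(0,2)$ language the model of [2] has four chiral fields $X_1,\dots,X_4\in S^2V$, of weights $q_1,\,q_2,\,m/t,\,1/(mt)$. It also has two chiral fields $v_1,v_2\in V$, of weights $ta,\,t/a$. The Fermi fields are:

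| field | representation | weights | $E$ | $J$ |
|---|---|---|---|---|
| $\alpha_L$ | $\Lambda^2V$ | $t^2$ | $[X_1,X_2]+v_1v_2^T-v_2v_1^T$ | $[X_3,X_4]$ |
| $\beta_L$ | $\Lambda^2V$ | $mq_{1,2}/t$ | $[X_{1,2},X_3]$ | $[X_{2,1},X_4]$ |
| $\psi_L$ | $V$ | $ma^{\pm1}$ | $X_3v_{1,2}$ | $X_4v_{2,1}$ |
| $\chi_L$ | $V$ | $\mu_f$ | $0$ | $0$ |

The constants in $J$ are fixed by $E\cdot J=0$. We give the Fock vacuum the character $t^{2N}\prod_f\mu_f^{-N/2}\det_{S^2V}(-g/mt)$, where $g\in O(N)$. The one-loop determinant is then

$$t^{2N}\prod_f\mu_f^{-N/2}\;{\rm PE}\Big[\mathcal T+\frac mt\mathcal A-\sum_f\mu_fV\Big],\tag{2.1}$$
$$\mathcal T=(q_1+q_2)S^2V-t^2\Lambda^2V+thV,\qquad \mathcal A=(1+t^2)S^2V-(q_1+q_2)\Lambda^2V-thV .$$

The supercharge $\mathcal Q$ acts through $E$ and $J$ on polynomials in the chiral fields with values in the Fock space. Its gauge invariant cohomology is finitely generated over the ring of invariants, and is supported on the vacua $E=J=0$. We define the index $I_N$ as its character, with the sign $(-1)^F$.

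Explicitly, choose invariants $f_i$ of weights $x_i\ne1$ whose only common zero among the vacua is the origin. Adding their Koszul differential to $\mathcal Q$ makes the cohomology finite dimensional. Then $I_N$ is the character of this cohomology divided by $\prod_i(1-x_i)$.

We use only this definition. The contour integrals of [4] weight differently the D0-branes which escape from the wall. These do not see the fourbrane and contribute an $a$-independent factor, which drops out of the ratio below.

Let $I(h)=\sum_Nw^NI_N$. We will show that $I(\infty)$ is finite, and that $\mathcal F(h)=I(h)/I(\infty)$ obeys

$$\boxed{\ \mathcal F(h)=1+\sum_{r,s\ge1}\sum_{\epsilon=\pm1}\frac{w^{rs}R_{rs}P^\epsilon_{rs}}{h_{r,s}-\epsilon h}\;\mathcal F(\epsilon h_{r,-s}).\ }\tag{2.2}$$

Here

$$R_{rs}=\frac{t^{2rs}}{2q_1^{r/2}q_2^{s/2}}\prod_{\substack{-r<i\le r,\ -s<j\le s\\ (i,j)\ne(0,0),(r,s)}}\frac1{1-q_1^iq_2^j},\qquad P^\epsilon_{rs}=\prod_{f=1}^8\prod_{x\in U}\frac{1-\mu_fx}{\mu_f^{1/2}},$$

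and $U$ is the rectangle of weights $\epsilon\,q_1^{i-(r-1)/2}q_2^{j-(s-1)/2}$ with $0\le i<r$ and $0\le j<s$. The recursion determines $\mathcal F$ order by order in $w$.

### 2.2. The Poles

A vacuum is an orthogonal sum of two pieces. One is a regular $Sp(1)$ instanton, on which $X_3=X_4=0$. The other consists of diagonal matrices, which describe points in $\mathbb C^4$. By its definition, $I_N$ can have a pole in $a$ only if the corresponding symmetry fixes a nonzero vacuum, up to a gauge transformation.

The points must then sit at the origin. The instanton is generated from $v$ by $X_1$ and $X_2$, so on it the gauge transformation has eigenvalues of the form $ta^{\pm1}q_1^iq_2^j$ with $i,j\ge0$. This set must be closed under inversion. Up to $a\to1/a$, this forces $a=\epsilon q_1^{-r/2}q_2^{-s/2}$ and confines the eigenvalues to $U$.

Since $t/a\notin U$, we have $v_2=0$, and $X_1,X_2$ commute. The eigenvalues therefore fill a Young diagram. It contains the far corner $1/(ta)$, so it is all of $U$. The fixed vacua thus form a line, with coordinate

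$$\xi=v_1^TX_1^{r-1}X_2^{s-1}v_1,$$

of weight $a^2q_1^rq_2^s$. It follows that the pole is simple, and that the coefficient of $(1-a^2q_1^rq_2^s)^{-1}$ is the index of the fiber $\xi=1$.

By Luna's slice theorem we may compute this by expanding around the vacuum $V=U\oplus V'$, where the unbroken group is $O(N-rs)$. The linearized gauge transformations and potentials form two complexes,

$$\Lambda^2V\to(X_1,X_2,v)\to\alpha_L,\qquad X_3\to(\beta_L,\psi_L)\to X_4^* .$$

Their sum is the ADHM deformation complex of $U(N)$. The instanton is regular, so in the $UU$ and $UV'$ blocks there is only middle cohomology. The massless fields can therefore be read off from $\mathcal T-\Lambda^2V$ and $\mathcal A$. Using

$$\eta\,U=\epsilon(h_{r,s}-h_{r,-s}),\qquad (b+d)\,U_2=\epsilon(h_{r,s}+h_{r,-s})\,U,$$

we find the following fields.

* In the $UU$ block $\mathcal A=0$. There remain $4rs$ free chiral fields, of weights $q_1^iq_2^j$ with $-r<i\le r$ and $-s<j\le s$. The one of weight $1$ is $\xi$.
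* The $UV'$ block gives fields $v$ and $\psi_L$ for $V'$. The $Sp(1)$ doublet is replaced by the fiber of the instanton bundle at the origin, whose character is $h-\eta U=\epsilon h_{r,-s}$.
* The $V'V'$ block and all the $\chi_L$ stay massless.

Restricted to these fields, the quadratic terms of $E$ and $J$ are those of the $O(N-rs)$ model.

Now rescale the massless chiral fields by $\delta$, the massive ones by $\delta^2$, and $\mathcal Q$ by $\delta^{-2}$. The fixed vacuum in the fiber stays isolated as $\delta\to0$, so the index does not change. In the limit the massive fields decouple, after a shift. Each massive pair contributes $1$, even when its weight is trivial. For pairs coupled through $J$ this uses the factor $\det(-g/mt)$ in the vacuum. Hence

$$(1-a^2q_1^rq_2^s)\,I_N\ \to\ \frac{t^{2rs}P^\epsilon_{rs}}{\prod_{(i,j)\neq(0,0)}(1-q_1^iq_2^j)}\;I_{N-rs}(\epsilon h_{r,-s}),$$

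with $i,j$ in the range above. In terms of $h$ this is the residue in (2.2).

### 2.3. The Role of the Singularities

It remains to show that $I_N$ is finite at $a=0$. Consider the locus in field space where all invariants of negative $a$-charge vanish. It has a Kirwan–Ness stratification, and each stratum is labeled by a charge of the form ($a$-charge) + (gauge generator).

We use the weight estimate in the quantization theorem [12]. It says that the invariant local cohomology along such a stratum has charge at least

$$\Delta=(\text{lowest charge in the Fock space})+\|\text{chiral fields}\|-\|\text{gauge generators}\| ,$$

where $\|X\|$ is the sum of the absolute values of the negative charges in $X$. Since $\|S^2V\|-\|\Lambda^2V\|=2\|V\|$, we have

$$\Delta=-\big(3\|\Lambda^2V\|+\|hV\|+8\|V\|\big)+\big(4\|S^2V\|+\|hV\|\big)-\|\Lambda^2V\|=0 .$$

So the local cohomology along the whole locus has no negative $a$-charges.

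The Koszul complex of the negatively charged generators $f_i$ depends only on this local cohomology. The lowest power of $a$ in the numerator of $I_N$ is therefore no smaller than that in $\prod_i(1-x_i)$. This proves (2.2).

At the level of the index, this answers the question about the singularities raised in [2]. The coefficients $R_{rs}P^\epsilon_{rs}$ come entirely from the instanton moduli and $\chi_L$, which are the fields that survive in the interior of the Higgs branch. If we dropped $X_3,X_4,\beta_L,\psi_L$, we would find $\Delta=\|hV\|-4\|V\|$ and lose the bound. These fields serve to remove the polynomial in $h$ which the poles leave undetermined. In particular, $\mathcal F$ does not depend on $m$.

## 3. States Away from the Fixed Point

The factor $I(\infty)$ counts the states with no string charge. In spacetime these should be the fields of the bulk and of the wall, together with the tensor multiplet and hypermultiplet of the fivebrane. We now state what $\mathcal F$ counts.

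### 3.1. The Coulomb Branch

We first recall the elliptic genus $Z_n$ of $n$ E-strings [5], with nome $q=w^2$ and $E_8$ fugacities $M_f$. A flat $O(n)$ connection has eigenvalues $v_1,\dots,v_n$. They consist of $l$ pairs $z_i^{\pm1}$ and a subset $S$ of the frozen values $(1,-1,-w,w)$, which we label by $j=1,\dots,4$.

Let $\theta(x)=(x;q)_\infty(q/x;q)_\infty$, and let $\vartheta_j$ be the Jacobi theta functions divided by the Dedekind function. Then

$$Z_n=\sum_{2l+|S|=n}\frac1{2^{l+|S|}\,l!}\oint_{JK}\prod_i\frac{dz_i}{2\pi iz_i}\,\Omega(z_i)\ \prod_{j\in S}\mathcal E_j\ \prod_{i<j}\Xi(v_iv_j),\tag{3.1}$$

$$\Xi(x)=\frac{\theta(x)\theta(t^2x)}{\theta(q_1x)\theta(q_2x)},\quad \mathcal E_j=-\frac{\prod_f\vartheta_j(M_f)}{\vartheta_1(q_1)\vartheta_1(q_2)},\quad \Omega(z)=\prod_\pm\frac{\prod_f\vartheta_1(M_fz^{\pm1})}{\vartheta_1(q_1z^{\pm2})\vartheta_1(q_2z^{\pm2})}.$$

For the two members of a pair, $\theta(1)$ is replaced by $(q;q)_\infty^2$. The integral is a sum of Jeffrey–Kirwan residues [13], normalized so that a selected pole $1/(1-cz)$ gives $+1$.

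Introduce $y_1,\dots,y_4$ by the triality transformation

$$\mu_1=\sqrt{y_1y_2y_3y_4},\quad\mu_2=\sqrt{\frac{y_1y_2}{y_3y_4}},\quad\mu_3=\sqrt{\frac{y_1y_3}{y_2y_4}},\quad\mu_4=\sqrt{\frac{y_2y_3}{y_1y_4}},$$

and define $y'$ from $\mu_5,\dots,\mu_8$ in the same way. Set $M=(y,wy')$ and $Q=aw\mu_5$. Our main result is that, as power series in $a$ and $w$,

$$\boxed{\ \sum_{n\ge0}Q^nZ_n={\rm PE}\Big[\frac{a\sum_f(\mu_f+\mu_f^{-1})-b\,a^2}{\eta}\Big]\ \mathcal F(h).\ }\tag{3.2}$$

The first factor counts the quarks and W bosons, which have $N=0$.

As a check, the recursion (2.2) gives for the coefficient of $a$ on the right

$$\eta^{-1}\big[\mathbf{16}+w\,\mathbf{128}+w^2\big(\mathbf{560}+(1+bd)\mathbf{16}\big)+\dots\big].$$

This is the expansion of the one-string term.

The identity also exhibits the $E_8$ symmetry. The left side has a manifest $W(D_8)$ symmetry acting on $M$. The right side is invariant under $\mu_2\leftrightarrow\mu_6$, which acts on $M$ as the reflection in a spinor root. Together these generate $W(E_8)$. Simultaneous triality on $y$ and $y'$ preserves the $E_8$ lattice, so we may equally take $M=(\mu_1,\dots,q\mu_5,\dots,\mu_8)$. This is the form of the conjecture in [5].

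### 3.2. The Higgs Branch

The Higgs branch deformation of [2] gives a mass to $v$ by pairing it with some of the $\chi_L$. It preserves the fugacities for which

$$\mu_1=ta,\qquad\mu_5=a/t.\tag{3.3}$$

The other six $\mu_f$, together with $a$, are fugacities of $SO(12)\times SU(2)\subset E_7$. We will show that on this locus

$$\boxed{\ \mathcal F={\rm PE}\Big[\frac{w\,(\mathbf{32},\mathbf 1)+w^2\big((\mathbf{12},\mathbf2)+b+d\big)}{\eta\,(1-w^2)}\Big].\ }\tag{3.4}$$

A momentum mode of a half-hypermultiplet of weight $x$ contributes $x/\eta$, and a mode of a tensor multiplet contributes $-d/\eta$. Thus (3.4) contains $\frac12(\mathbf{32},\mathbf1)$ for every odd $N$ and $\frac12(\mathbf{12},\mathbf2)$ for every even $N$. These make up the $\frac12\mathbf{56}$ of $E_7$.

The term $b=t+t^{-1}$ is one more hypermultiplet, whose flavor $SU(2)$ is locked to the R-symmetry. The term $d$ removes one tensor multiplet. So 29 hypermultiplets replace the tensor multiplet, with exactly the dependence on $N$ anticipated in [2]. The thirtieth hypermultiplet exists on both branches and cancels in the ratio.

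## 4. Crosscaps for E-strings

We will write (3.1) as a conformal block of the deformed Virasoro algebra, and show that this block obeys (2.2).

### 4.1. Cutting the Torus

At fixed $n$, take $|q_1|,|q_2|<1$ and $w$ sufficiently small. Fix $S$ and $l$, and let $x_i=\log|z_i|$, defined modulo $\log|q|$. Let $\Theta(x)$ be the integral of the integrand of (3.1) over the phases of the $z_i$.

The function $\Theta$ is piecewise constant, and jumps on walls where the contour meets a pole. Each wall lies close to a mirror of the affine Weyl group whose alcove is $\log|w|\le x_1\le\dots\le x_l\le0$. We call the side containing that mirror the inner side, and on a wall we define $\Theta$ as its limit from the inner side. Where several walls meet, one reaches the inner side of all of them by moving towards the intersection of their mirrors.

Consider the Euler integral

$${\rm Eu}(\Theta)=\sum_{\rm cells}(-1)^{\dim}\,\Theta({\rm cell}).$$

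It is linear in $\Theta$ and unchanged by subdividing the cells. We evaluate it in two ways.

First, assign each cell to the vertex at which a generic linear function $\ell$ is smallest. Near a vertex, partial fractions reduce the integrand to terms whose denominators $1-c_iz^{\rho_i}$ have independent charges $\rho_i$. For such a term, $\Theta$ is a combination of indicator functions of open cones, on which some of the $\rho_i$ are positive.

A cone contributes at its vertex only if its $\rho_i$ form a basis and $\ell$ is a positive combination of them. In that case it contributes $(-1)^l$. Its coefficient is the iterated jump of $\Theta$, which is $(-1)^l$ times the sum of the residues. This is the defining property of the Jeffrey–Kirwan residue, so ${\rm Eu}(\Theta)=\oint_{JK}$.

Second, cover the torus by slightly shrunken closed stars of the vertices of the alcoves. The nonempty intersections of these sets are compact and convex, and they are labeled by the faces $F$ of the alcoves. The barycenter $x_F$ lies on the inner side of every wall which meets the intersection.

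On this intersection, $\Theta$ is thus a combination of indicator functions of compact convex sets containing $x_F$. Each has Euler integral $1$, so the Euler integral of $\Theta$ there is $\Theta(x_F)$. Inclusion and exclusion gives

$$\oint_{JK}=\sum_F(-1)^{\dim F}\,\Theta(x_F).\tag{4.1}$$

Up to the Weyl group, a face puts some $z_i$ on $|z|=1$, some on $|z|=|w|$, and the rest in $\dim F$ groups at intermediate radii.

### 4.2. Free Fields

Let $[\alpha_k,\alpha_{-k}]=k\kappa_k$ with $\kappa=-\eta b$, and let $L$ be the level. Define $\Gamma_\pm[X]=\exp\sum_{k>0}\alpha_{\pm k}X_k/k$, so that

$$\Gamma_+[X]\Gamma_-[X']={\rm PE}[\kappa XX']\,\Gamma_-[X']\Gamma_+[X].$$

We need the vertex operators

$$A(z)=\Gamma_-[z]\Gamma_+[1/z],\quad Y(x)=\Gamma_-[-x/b]\Gamma_+[-1/(xb)],\quad \bar Y(x)=\Gamma_-[x/b]\Gamma_+[1/(xb)],$$

which obey $:\!Y(x)A(t^{\pm1}x)\!:\;=\bar Y(t^{\pm2}x)$. We also need the functions

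$$\sigma(x)={\rm PE}[\eta x]=\sigma(1/x),\qquad \zeta(x)=1/\sigma(tx),\qquad \nu=(t^{-1}-t)/\eta .$$

Then ${\rm PE}[\kappa x]=\zeta(x)\zeta(1/x)$, and $\sigma(v/x)\,dx/x$ has residue $\pm1/\nu$ at $x=t^{\mp1}v$.

The Gaussian states

$$\langle\lambda,c|=\langle0|\exp\sum_k\frac{\lambda^k\alpha_k^2/2+c_k\alpha_k}{k\kappa_k},$$

and their transposes under $\alpha_k\leftrightarrow\alpha_{-k}$, satisfy

$$\langle\lambda,c|\Gamma_-[X]=\exp\Big(\sum_k\frac{c_kX_k+\lambda^k\kappa_kX_k^2/2}{k}\Big)\langle\lambda,c|\Gamma_+[\lambda X],\tag{4.2}$$

$$\langle\lambda,c|w^L|\lambda^{-1},c'\rangle=\prod_k(1-w^{2k})^{-1/2}\exp\frac{2w^kc_kc'_k+w^{2k}(\lambda^{-k}c_k^2+\lambda^kc_k'^2)}{2k\kappa_k(1-w^{2k})}.\tag{4.3}$$

Let $\mathbf y=\sum_fy_f$ and $\bar{\mathbf y}=\sum_fy_f^{-1}$. The crosscap is $\langle C|=\langle1,c|$, where

$$c_k=-(\mathbf y+\bar{\mathbf y})_k+o_k,\qquad o_{2k}=b_k(b_k+d_k),\qquad o_{2k-1}=0 .$$

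By (4.2), $\langle C|A(z)=\omega(z)\langle C|\Gamma_+[z+1/z]$, where

$$\omega(z)=e(z)e(1/z),\qquad e(v)=\frac{t\prod_{f=1}^4y_f^{-1/2}(1-y_fv)}{(1-q_1v^2)(1-q_2v^2)} .$$

Let $V$ now consist of $l$ pairs and a frozen set $S\subset\{1,-1\}$. With all contours on the unit circle, define

$$\langle B|=\sum_{l,S}\frac{a^{2l+|S|}}{2^{l+|S|}\,l!}\oint\prod_i\frac{dz_i}{2\pi iz_i}\prod_{v\in V}e(v)\prod_{i<j}\zeta(v_iv_j)\ \langle C|\Gamma_+[V],$$

$$\mathcal R=\sum_l\frac{(a^2\nu)^l}{l!}\oint\prod_i\frac{dz_i}{2\pi iz_i}\prod_{i\ne j}\zeta(z_i/z_j):\!\prod_iA(z_i)\!: .$$

For the two members of a pair, $\zeta(1)$ is replaced by $\nu$. Primed kets will denote transposes with $y\to y'$.

We now compare with (3.1). The product formulas for the theta functions give, for the frozen value $\epsilon=\pm1$,

$$Q\mathcal E=at\,\frac{\prod_{f=1}^4y_f^{-1/2}\theta(\epsilon y_f)\theta(\epsilon wy_f')}{\theta(q_1)\theta(q_2)} .$$

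They give the same expression with $y\leftrightarrow y'$ for the value $\epsilon w$. Similarly, $Q^2\Omega(z)$ reduces to $a^2\omega(z)$ at $w=0$, and is invariant under $z\to w/z$ combined with $y\leftrightarrow y'$.

For eigenvalues $V\cup wV'$, the integrand of $Q^nZ_n$ is therefore the product of the scalar weights in $\langle B|$ and $|B'\rangle$, multiplied by

$${\rm PE}\Big[\frac{\kappa wVV'+\mathcal X+\mathcal X'}{1-w^2}\Big],\qquad \mathcal X=w^2(\kappa\Lambda^2V+bd\,V_2)-\big(w^2(\mathbf y+\bar{\mathbf y})+w(\mathbf y'+\bar{\mathbf y}')\big)V .$$

Here $\mathcal X'$ has primed and unprimed quantities exchanged. Since $\Gamma_+[V]$ shifts $c$ by $\kappa V$, formula (4.3) shows that this factor equals

$$\frac{\langle C|\Gamma_+[V]\,w^L\,\Gamma_-[V']|C'\rangle}{\langle C|w^L|C'\rangle}.$$

Adding a pair to $V$ multiplies its weight by $a^2\nu\,\omega(z){\rm PE}[\kappa zV]$. At an intermediate radius this is the effect of inserting $a^2\nu A(z)$. Each intermediate group in (4.1) thus gives a factor $-(\mathcal R-1)$. Summing over the number of groups,

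$$\sum_nQ^nZ_n=\frac{\langle B|\,w^L\,\mathcal R^{-1}|B'\rangle}{\langle C|w^L|C'\rangle}.\tag{4.4}$$

### 4.3. The Ward Identity

Each of the currents

$$T^\pm(x)=\sum_jT_j^\pm x^{-j}=a^{-1}Y(x)+a\bar Y(t^{\pm2}x)$$

represents the deformed Virasoro algebra of [14], with parameters $(q_1,1/q_2)$ and highest weight $h$. Transposition sends $T_j^\pm$ to $T^\mp_{-j}$.

The commutator $[Y(x),\mathcal R]$ comes from the poles of $\prod_i\sigma(z_i/x)$. Those at $x=z_i/t$ give $-a^2\bar Y(x/t^2)\mathcal R$, and those at $x=tz_i$ give $a^2\mathcal R\bar Y(t^2x)$. Hence

$$T^-(x)\,\mathcal R=\mathcal R\,T^+(x).\tag{4.5}$$

Let $\gamma(x)=1+O(x)$ be the scalar factor in (4.2) for $\langle C|\Gamma_-[-x/b]$, and let $\pi_\epsilon=\prod_{f=1}^4(y_f^{-1/2}-\epsilon y_f^{1/2})$. We claim that the functional $W(\psi)=\langle B|\psi\rangle$ obeys, with $T=T^+$,

$$\mathop{\rm Res}_{x=0}\ \frac{dx}x\,\frac{\phi(x)}{\gamma(x)}\,W\big(T(x)\psi\big)=\sum_\epsilon\frac{\phi(\epsilon t)\,\pi_\epsilon}{2(t^{-1}-t)}\;W(\psi),\tag{4.6}$$

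for every Laurent polynomial with $\phi(1/x)=-\phi(x)$.

The two terms of $aT^+/\gamma$ insert into the integral for $\langle B|$ the functions

$$\Phi=\prod_v\sigma(xv)\ \langle C|\Gamma_+[V-(x+x^{-1})/b]|\psi\rangle,$$
$$\tilde\Phi=a^2\omega(z)\sigma(z^2/t)\prod_v\zeta(zv)\ \langle C|\Gamma_+[V+z+z^{-1}-(x+x^{-1})/b]|\psi\rangle,\qquad z=tx.$$

The form $\phi\,\Phi\,dx/x$ is invariant under $x\to1/x$. Its residue at zero is therefore minus the sum of its residues at $x=v/t$.

Suppose first that $v$ belongs to a pair. The residue, multiplied by the weight of that pair, is $\phi\tilde\Phi$ evaluated on the remaining eigenvalues. The $2l$ choices of $v$ adjust the symmetry factor. These terms give minus the principal value of $\oint\phi\tilde\Phi\,dx/2\pi ix$ over $|z|=1$.

Inside this circle the poles of $\omega$ cancel against zeros of $\sigma$, and the poles at $x=\pm1$ cancel against $\phi$. The pole at zero cancels the contribution of $\bar Y$. Only the half residues at $z=\epsilon$ remain. There $\omega(\epsilon)=e(\epsilon)^2$, and $\sigma(z^2/t)\,dz/z$ has residue $1/(2\nu)$. We obtain $a\,e(\epsilon)\phi(\epsilon t)/(2\nu)$ times the part of $\langle B|\psi\rangle$ in which $\epsilon$ is frozen.

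Suppose next that $v=\epsilon$ is frozen. The residue removes this eigenvalue, and gives the same factor times the part in which $\epsilon$ is not frozen. Since $e(\epsilon)=\pi_\epsilon/\eta$, the sum of the two parts is (4.6).

For $\phi=x^{-j}-x^j$, the identity (4.6) expresses $W(T_{-j}\psi)$ through values of $W$ at lower levels. On a Verma module it therefore has a unique solution which equals $1$ on the highest weight vector, and this solution is polynomial in $h$. From now on $W$ denotes this solution, and $W'$ the one with $y\to y'$.

For generic $a$ the Fock space is the irreducible Verma module. By (4.5), $\mathcal R^{-1}|B'\rangle$ obeys the transpose of (4.6) for $T^+$. Thus

$$\langle B|w^L\mathcal R^{-1}|B'\rangle=Z_{\rm pert}\,\mathcal B(h),\qquad Z_{\rm pert}=\frac{\langle B|0\rangle\langle0|B'\rangle}{\langle0|\mathcal R|0\rangle}.\tag{4.7}$$

The coefficient of $w^N$ in $\mathcal B$ contracts $W$ and $W'$ with the inverse Gram matrix at level $N$, so it is rational in $h$. The left side of (4.7) is a power series in $a$. Hence $\mathcal B(\infty)$ is finite, and it equals $\langle C|w^L|C'\rangle$.

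### 4.4. A Second Solution

To evaluate $W$ on singular vectors we construct it in another way. Let $\langle D|=\langle t^{-2},\tilde c|$, where

$$t^k\tilde c_k=(\mathbf y/t-t\bar{\mathbf y})_k+\tilde o_k,\qquad\tilde o_{2k}=(t^k-t^{-k})(b_k+d_k),\qquad \tilde o_{2k-1}=0.$$

Let $\mathbf z=\sum_{i=1}^l(z_i+z_i^{-1})$ and $\hat{\mathbf z}=\mathbf z/[t(q_1^{1/2}-q_1^{-1/2})]$, and take

$$a=\mu_1q_2^{-l}/t.\tag{4.8}$$

Then (4.2) gives

$$\gamma(x)^{-1}\langle D|\Gamma_+[\hat{\mathbf z}]\,T^+(x)|\psi\rangle=a^{-1}\big(\Psi(x)+\Psi(1/x)\big),$$
$$\Psi(x)=\frac{\prod_f(1-y_fx/t)}{(1-x^2)(1-x^2/t^2)}\,{\rm PE}\big[(1-q_2^{-1})q_1^{-1/2}x\mathbf z\big]\,\langle D|\Gamma_+\big[\hat{\mathbf z}+(x/t^2-1/x)/b\big]|\psi\rangle .$$

The left side of (4.6) is now $-1/a$ times the sum of the residues of $\phi\Psi\,dx/x$ away from $0$ and $\infty$. At $x=\epsilon t$ the exponential equals $q_2^{-l}$, and these poles give the right side of (4.6).

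The poles at $x=q_1^{1/2}z_i^{\pm1}$ drop out when we average with the Koornwinder density $\Delta_+(z)\Delta_+(1/z)$, where

$$\Delta_+=\prod_i\frac{(z_i^2;q_1)_\infty}{\prod_f(y_fq_2^{-1/2}z_i;q_1)_\infty}\prod_{i<j,\,\pm}\frac{(z_iz_j^{\pm1};q_1)_\infty}{(z_iz_j^{\pm1}/q_2;q_1)_\infty}.$$

Here we take $|q_1|,\ |q_2^{-1}|,\ |y_fq_2^{-1/2}|<1$, which suffices because $W$ is rational.

Indeed, the residue at $x=q_1^{1/2}z_1$ is $\Delta_+(q_1z_1,z_2,\dots)/\Delta_+(z)$ times a Laurent polynomial which is odd under $x\to1/x$. The product of this ratio with the density is even, and has no poles for $1\le|z_1|\le|q_1|^{-1}$. Moving the contour to $|x|=1$ gives zero. By uniqueness, at the points (4.8) the value $W(\psi)$ is the Koornwinder average of $\langle D|\Gamma_+[\hat{\mathbf z}]|\psi\rangle$.

Such averages are given by Rains' analogue of Kadell's formula ([15], sections 5–7). There is a basis of symmetric functions $\hat P^*_\lambda=P_\lambda+(\text{lower degree})$, where $P_\lambda$ is the Macdonald function. Its coefficients are rational in $q_1$, $q_2$, $y_1q_2^{-1/2}$ and $q_2^{-l}$. In our variables, the normalized average of $\hat P^*_\lambda$ is

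$$k_\lambda\prod_{(i,j)\in\lambda}\frac{(1-tax/\mu_1)(1-tax\mu_2)(1-tax\mu_3)(1-tax/\mu_4)}{1-t^2a^2x},\qquad x=q_1^{j-1}q_2^{i-1}.\tag{4.9}$$

The factor $k_\lambda$ is a monomial times a nonzero function of $q_1,q_2$. The points (4.8) are Zariski dense, so (4.9) determines $W$ on the Fock space as a rational function of $a$.

### 4.5. The Residues of the Block

We use two known results on Verma modules.

1. The Gram determinant at level $N$ is proportional to $\prod_{rs\le N}(h^2-h_{r,s}^2)^{p(N-rs)}$, where $p$ counts partitions. At $h=\epsilon h_{r,s}$ there is a singular vector $\psi_{rs}$, of level $rs$ and weight $\epsilon h_{r,-s}$ [14,16].
2. Let $G$ be the normalized functional with $G(T_{-j}\psi)=\delta_{j,1}G(\psi)$ for $j\geq1$. At level $rs$ its norm has the pole $R_{rs}/(h_{r,s}-\epsilon h)$. This is the main theorem of Yanagida [10], written in our variables.

The vector $\psi_{rs}$ generates an irreducible Verma module, whose dimension at each level equals the order of the zero of the determinant. The inverse Gram matrix therefore has a simple pole, proportional to the inverse Gram matrix of this submodule.

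By uniqueness, the restriction of $W$ to the submodule is $W(\psi_{rs})$ times the normalized solution of (4.6). Comparing with $G$, we get

$$\mathcal B(h)\sim\frac{W(\psi_{rs})W'(\psi_{rs})}{G(\psi_{rs})^2}\ \frac{w^{rs}R_{rs}}{h_{r,s}-\epsilon h}\ \mathcal B(\epsilon h_{r,-s}).\tag{4.10}$$

In particular $G(\psi_{rs})\ne0$.

We first find the leading behavior of $W$ when $\mu_1,\dots,\mu_4$ are all scaled by $\delta\to0$. The coefficient of $x^i$ in $1/\gamma$ is $O(\delta^{-i})$. Also $\pi_++\pi_-=O(\delta^{-1})$, while $(\pi_+-\pi_-)/2\simeq-(\mu_1\mu_2\mu_3\mu_4)^{-1/2}$ is of order $\delta^{-2}$. Induction using (4.6) shows that at level $N$

$$W\simeq(-1)^N(\mu_1\mu_2\mu_3\mu_4)^{-N/2}\,G.\tag{4.11}$$

Next let $\Pi(a)$ be the map from the Verma module to the Fock space at level $rs$. It does not depend on $y$. By (4.9), $W\circ\Pi^{-1}$ has a pole at $a=\epsilon q_1^{-r/2}q_2^{-s/2}$. It comes only from the rectangular $\lambda$, for which $tax$ runs over $U$.

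At this point the kernel of $\Pi$ lies in a proper submodule, so it is spanned by $\psi_{rs}$. The leading polar coefficient of $\Pi^{-1}$ has its image in this kernel. Hence $W(\psi_{rs})$ is the numerator of (4.9), up to a monomial and a factor independent of $y$. Both are fixed by (4.11), and since $U$ is closed under inversion,

$$W(\psi_{rs})=(-1)^{rs}\,G(\psi_{rs})\prod_{f=1}^4\prod_{x\in U}\frac{1-\mu_fx}{\mu_f^{1/2}} .$$

The first factor in (4.10) is therefore $P^\epsilon_{rs}$. So $\mathcal B(h)/\mathcal B(\infty)$ obeys (2.2), and it equals $\mathcal F$. By (4.4) and (4.7),

$$\sum_nQ^nZ_n=Z_{\rm pert}\,\mathcal F .$$

### 4.6. The States with $N=0$

By Weyl's integration formula, $\langle B|0\rangle$ and $\langle0|\mathcal R|0\rangle$ are sums of invariant characters of the Koszul complex of $[X_1,X_2]=0$. In the first the matrices are symmetric, the group is $O(n)$, and there are four fundamental fermions. In the second the group is $U(l)$.

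These complexes factorize when the joint eigenvalues of $X_1,X_2$ separate in $\mathbb C^2$. For such a system, Okounkov's factorization lemma ([17], section 5.3) says that the generating function is the plethystic exponential of the Euler characteristic of a series of K-theory classes on $\mathbb C^2$. Thus

$$Z_{\rm pert}={\rm PE}\Big[\sum_{n\ge1}\frac{a^ng_n}{(1-q_1)(1-q_2)}\Big],$$

with Laurent polynomials $g_n$.

The $O(n)$ integral is $t^n$ times a power series in $q_1,q_2$, and the $U(l)$ integral is a power series. So $g_n$ is a polynomial in $q_1,q_2$ for even $n$, and $t^n$ times a polynomial for odd $n$.

The genus (3.1) is invariant under $q_i\to1/q_i$, as one sees by substituting $z\to1/z$. Since $Z_{\rm pert}$ is the $w^0$ term of $\sum Q^nZ_n$, each $g_n/t$ is invariant too.

For odd $n$ this leaves only $g_1$, which the $O(1)$ sum gives as $t\sum_{f=1}^8(\mu_f+\mu_f^{-1})$. For even $n$ it makes $g_n$ a combination of $1+q_1q_2$ and $q_1+q_2$, which is fixed by its value at $q_2=0$. There only $\langle0|\mathcal R|0\rangle$ contributes. It counts the invariants of a single matrix, and equals ${\rm PE}[a^2/(1-q_1)]$. Hence $g_2=-tb$, and the other even $g_n$ vanish. This completes the proof of (3.2).

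### 4.7. The Overlap on the Higgs Branch

On the locus (3.3), the condition (4.8) holds with $l=0$, so $W=\langle D|$.

The Ward identity is invariant under $q_i\to1/q_i$, which exchanges $T^+$ and $T^-$. Applying this inversion to $\langle D|$ and transposing gives the state dual to $W'$, provided $a=t\mu_5$. This is the other condition in (3.3). So $\mathcal F$ is a ratio of two overlaps (4.3):

$$\log\mathcal F=\sum_k\frac{2w^k(u_ku'_k-c_kc'_k)-w^{2k}(u_k^2+u_k'^2+c_k^2+c_k'^2)}{2k\kappa_k(1-w^{2k})},$$
$$u_k=(\mathbf y/t-t\bar{\mathbf y})_k+\tilde o_k,\qquad u_k'=(t\mathbf y'-\bar{\mathbf y}'/t)_k-\tilde o_k .$$

The terms without $o$ and $\tilde o$ give

$$\sum_k\frac1k\left[\frac{w\,(\mathbf y\bar{\mathbf y}'/t+t\bar{\mathbf y}\mathbf y')+\tfrac12w^2\big((\mathbf y^2+\bar{\mathbf y}'^2)/t+t(\bar{\mathbf y}^2+\mathbf y'^2)\big)}{\eta(1-w^2)}\right]_k .$$

For the others we use

$$o_{2k}\pm t^{\pm2k}\tilde o_{2k}=t^{\pm k}(b_k+d_k)b_{2k},\qquad o_{2k}^2+\tilde o_{2k}^2=2(b_k+d_k)^2b_{2k},\qquad\eta_{2k}=\eta_k(b_k+d_k).$$

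They give

$$\sum_k\frac1k\left[\frac{w^2\big(b+d-\tfrac12(\mathbf y+\bar{\mathbf y}')_2/t-\tfrac12t(\bar{\mathbf y}+\mathbf y')_2\big)}{\eta(1-w^2)}\right]_k .$$

In the sum of the two, each square becomes an exterior square. Now $\Lambda^2\mathbf y=\mu_1\sum_{f=2}^4(\mu_f+\mu_f^{-1})$, and similarly for the other three. By (3.3) they add up to $(a+a^{-1})\,\mathbf{12}$, which is $(\mathbf{12},\mathbf2)$.

Finally, under $SO(6)\times SO(6)\subset SO(12)$ we have $\mathbf y=\mu_1^{1/2}\,\mathbf4$ and $\mathbf y'=\mu_5^{1/2}\,\mathbf4'$. The term linear in $w$ is therefore $(\mathbf4,\bar{\mathbf4}')+(\bar{\mathbf4},\mathbf4')=\mathbf{32}$. This proves (3.4).
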